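# The Pascal Principle for Nonspherical Traps: Mirror Symmetry and Counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle tries to avoid a Poisson field of diffusing traps, all of one shape $D$. The Pascal principle asserts that it should stay put, or equivalently, that no deterministic drift can reduce the expected volume of the Wiener sausage of $D$. The principle is known for balls, and Drewitz, Sousi and Sun asked which shapes obey it. Majorization and Riesz's inequality, applied along parallel lines, are used to prove it for every shape with a spanning set of mirror directions. Neither convexity nor central symmetry is sufficient: a triangle obeys the principle if and only if it is equilateral, and a set symmetric about both axes can violate it. For every shape, the principle holds exactly for the Brownian bridge, and to leading order for long times in dimension at least two. Centrally symmetric convex sets without mirrors are not settled.

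## I. INTRODUCTION

The motion of a particle among mobile traps is a basic model for diffusion-limited reactions and for detection by mobile sensors. Upper bounds on the survival probability usually rest on the *Pascal principle*, which says that a motionless particle is the hardest one to catch.

On a lattice, with traps occupying single sites, the principle was proved by Moreau, Oshanin, Bénichou and Coppey [2]. It was extended to symmetric walks in continuous time in [3], and to further walks by Chen and Sun [4]. Sousi and Winkler [5] treated cubes in $\mathbb Z^d$ for the lazy simple random walk.

In $\mathbb R^d$ a trap has a shape. The case of an interval appears in [6]. Peres and Sousi [7] proved the principle for balls moving by Brownian motion, and Drewitz, Sousi and Sun [8] extended this to Lévy processes. These proofs replace each trap by a ball of equal volume, so they compare a moving trap with a resting trap of the same shape only if that shape is a ball. Section 5 of [8] asks for which open sets the principle holds. It also asks about Lévy processes that equal their own symmetric rearrangement. We know of no published set in $\mathbb R^d$ for which the Brownian principle fails.

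Our positive result uses an idea of Hajek, Mitzel and Yang [1], who studied paging in cellular networks. They follow a density that is alternately convolved with a step distribution and trimmed. Riesz's inequality shows that a majorization order survives the convolution, centered trimming preserves it too, and induction shows that the symmetric policy is best. Related inductions appear in [4] and [8]. Here the induction is run separately on each line of a parallel family, as in Steiner symmetrization [9]. This removes one component of the drift and leaves the shape of the trap unchanged.

Four results are obtained.

1. The principle holds for all shapes with a spanning set of mirror directions, for Brownian motion and for radially unimodal Lévy processes. These shapes include ellipsoids, boxes, regular polytopes, and all convex sets symmetric about the coordinate hyperplanes.
2. A convex polygon can obey the principle only if its outer normal has mean zero under the equilibrium measure. With the first result, this decides the question for all triangles.
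3. The principle fails for a connected set symmetric about both coordinate axes.
4. For every shape it holds exactly for the Brownian bridge. For Brownian motion it holds within an absolute constant factor, which tends to one for long times if $d\ge2$.

This falls short of a classification of all open sets. The main case left open is described in Section VII.

Section II sets up the model. Sections III and IV give the sufficient condition and the necessary condition. The counterexamples are in Section V, and arbitrary shapes are treated in Section VI.

## II. MODEL

### A. Traps and cost

Let $D\subset\mathbb R^d$ be nonempty, bounded and open. Let $X$ be a Lévy process with $X_0=0$ whose increments are *radially unimodal*: each increment law is a point mass at $0$, possibly of weight zero, plus a density that is a nonincreasing function of the Euclidean norm. Outside Section III, $X$ is a standard Brownian motion $B$.

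A *drift* is a deterministic right-continuous function $f:[0,t]\to\mathbb R^d$ with left limits. Writing $|\cdot|$ for Lebesgue measure, its cost is
$$V_t(D,f)=E\Big|\bigcup_{0\le s\le t}\big(X_s+f(s)+D\big)\Big|.$$
Suppose that traps start at the points of a unit-rate Poisson process and move as independent copies of $X$. A particle following the path $-f$ then survives until time $t$ with probability $\exp(-V_t(D,f))$.

We say that $D$ *obeys the Pascal principle* if $V_t(D,f)\ge V_t(D,0)$ for all $t$ and $f$.

### B. Sampling in time

Let $t_k=kt/n$. For bounded Borel sets $E_0,\dots,E_n$, put
$$\Upsilon(E_0,\dots,E_n)=E\Big|\bigcup_{k=0}^n(X_{t_k}+E_k)\Big|.$$
Let $m$ be the law of $X_{t/n}$. Let $w_k(y)$ be the probability that $y\in\bigcup_{j\le k}(X_{t_j}-X_{t_k}+E_j)$. Since the increments are independent and symmetric,
$$w_0=1_{E_0},\qquad w_k=\max\{1_{E_k},\,w_{k-1}*m\},\qquad \Upsilon=\int w_n. \tag{1}$$

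Take $E_k=D+f(t_k)$. Then $\Upsilon\le V_t(D,f)$. Because $D$ is open and the paths are right-continuous, $\Upsilon$ increases to $V_t(D,f)$ as $n\to\infty$ through powers of two.

### C. Drifts with one jump

For Brownian motion, let $\tau$ be the hitting time of $D$, and put
$$h_r(y)=P_y[\tau\le r],\qquad u_r=1-h_r.$$
Suppose $f=0$ on $[0,s)$ and $f=x$ on $[s,s+r]$. Seen from $B_s$, the past and the future are independent Brownian motions. Hence
$$V_{s+r}(D,f)=\int\big(1-u_s(y)u_r(y-x)\big)\,dy, \tag{2}$$
and therefore
$$V_{s+r}(D,f)-V_{s+r}(D,0)=\int h_s(y)\big(h_r(y)-h_r(y-x)\big)\,dy. \tag{3}$$

## III. SHAPES WITH ENOUGH MIRRORS

Call a unit vector $e$ a *mirror direction* of $D$ if there is a hyperplane perpendicular to $e$ with the following property. Every line parallel to $e$ that meets $D$ does so in an interval whose midpoint lies on the hyperplane. For convex $D$, this just says that reflection in the hyperplane preserves $D$.

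**Proposition III.1.** *If the mirror directions of $D$ span $\mathbb R^d$, then $D$ obeys the Pascal principle for every Lévy process with radially unimodal increments.*

Three lemmas prepare the proof. For integrable $w,v:\mathbb R\to[0,1]$, write $w\succeq v$ if
$$\int_{A^c}w\ \ge\ \int_{|x|>\rho}v\qquad\text{for all }\rho\ge0\text{ and all Borel }A\text{ with }|A|\le2\rho. \tag{4}$$
Let $w^*$ be the symmetric nonincreasing rearrangement of $w$. Then (4) says that $\int_{|x|>\rho}w^*\ge\int_{|x|>\rho}v$ for all $\rho$.

If the total masses agree and $v$ is symmetric and nonincreasing, this is the majorization order used in [1]. As in [4] and [8], we allow $w$ to have the larger mass. The relation is preserved by mixtures, and it implies $\int w\ge\int v$.

Riesz's inequality [10] states that $\int w\,(a*b)\le\int w^*(a^**b^*)$ for nonnegative functions $w,a,b$.

**Lemma III.1.** *Let $b$ be a probability measure on $\mathbb R$ consisting of a point mass at $0$ and a symmetric nonincreasing density. If $w\succeq v$, then $w*b\succeq v*b$.*

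*Proof.* Fix $\rho$ and $A$ as in (4), and let $g=1_{[-\rho,\rho]}*b$. Apply Riesz's inequality to the density part of $b$, and the inequality $\int w1_A\le\int w^*1_{[-\rho,\rho]}$ to the point mass. This gives $\int_A w*b\le\int w^*g$, so
$$\int_{A^c}w*b\ \ge\ \int w^*(1-g).$$
The function $1-g$ is symmetric, nonnegative and nondecreasing in $|x|$. It is therefore, almost everywhere, a positive combination of indicators of sets $\{|x|>r\}$ with $r\ge0$. Thus
$$\int w^*(1-g)\ \ge\ \int v(1-g)=\int_{|x|>\rho}v*b. \qquad\blacksquare$$

**Lemma III.2.** *If $w\succeq v$ and $|E|=2a$, then $\max\{w,1_E\}\succeq\max\{v,1_{[-a,a]}\}$.*

*Proof.* For $\rho\ge a$, the right side of (4) is unchanged and the left side does not decrease. For $\rho<a$, use (4) with the set $E$ to get
$$\int_{A^c}\max\{w,1_E\}\ \ge\ 2a+\int_{E^c}w-2\rho\ \ge\ 2a-2\rho+\int_{|x|>a}v.$$
The last expression equals $\int_{|x|>\rho}\max\{v,1_{[-a,a]}\}$. $\blacksquare$

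Let $S_eE$ be the Steiner symmetral of $E$ in direction $e$. It is obtained by replacing the section of $E$ on each line parallel to $e$ by an interval of equal length centered on $e^\perp$.

**Lemma III.3.** $\Upsilon(E_0,\dots,E_n)\ge\Upsilon(S_eE_0,\dots,S_eE_n)$.

*Proof.* Write points as $(x,\eta)$, with $x$ the coordinate along $e$ and $\eta\in e^\perp$. Let $w_k$ and $v_k$ be given by (1) for the original and the symmetrized sets. We claim that $w_k(\cdot,\eta)\succeq v_k(\cdot,\eta)$ for every $\eta$.

For $k=0$, this is Lemma III.2 with $w=v=0$. Suppose it holds for $k-1$. Let $m^\perp$ be the law of the $e^\perp$ component of an increment. Given that this component equals $\zeta$, the $e$ component has a law $b_\zeta$ of the kind allowed in Lemma III.1. We have
$$(w_{k-1}*m)(\cdot,\eta)=\int w_{k-1}(\cdot,\eta-\zeta)*b_\zeta\ m^\perp(d\zeta),$$
and likewise for $v_{k-1}$. Lemma III.1 and mixing give the order after the convolution. Lemma III.2 then gives it for $k$, which proves the claim.

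Integrating the claim for $k=n$ over $\eta$ proves the lemma. $\blacksquare$

*Proof of Proposition III.1.* Let $\Pi_e$ be the orthogonal projection onto $e^\perp$. If $e$ is a mirror direction, then $S_e(D+z)=D+\Pi_ez+c$ for a vector $c$ that does not depend on $z$. A common translation does not change $\Upsilon$. By Lemma III.3, replacing every $f(t_k)$ by $\Pi_ef(t_k)$ does not increase $\Upsilon$.

Choose mirror directions $e_1,\dots,e_d$ that span $\mathbb R^d$, and put $M=\Pi_{e_d}\cdots\Pi_{e_1}$. The map $M$ preserves the length of a vector only if the vector is perpendicular to every $e_i$. Hence $\|M\|<1$.

Now replace $f(t_k)$ by $M^jf(t_k)$ and let $j\to\infty$. Since $\Upsilon$ is continuous under translations of the sets,
$$V_t(D,f)\ge\Upsilon\big(D+f(t_0),\dots,D+f(t_n)\big)\ge\Upsilon(D,\dots,D).$$
Letting $n\to\infty$ through powers of two completes the proof. $\blacksquare$

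The mirror directions need not be orthogonal, so the equilateral triangle is covered. Convexity is not needed either: the sets $\{\sum|z_i|^p<1\}$ are covered for all $p>0$.

## IV. A NECESSARY CONDITION FOR CONVEX POLYGONS

Let $K\subset\mathbb R^2$ be a closed convex polygon with interior $D$, sides $S_i$, and outer unit normals $\nu_i$. Let $\omega$ be its logarithmic equilibrium measure. This is the unique probability measure on $K$ minimizing $\iint\log|y-z|^{-1}\,\omega(dy)\omega(dz)$. It is also harmonic measure from infinity, so it lives on $\partial K$ and has no atoms. Put $\omega_i=\omega(S_i)$.

**Proposition IV.1.** *If $\sum_i\omega_i\nu_i\ne0$, then there are a time $t$ and a continuous piecewise linear drift $f$ such that $V_t(D,f)<V_t(D,0)$.*

The idea is to move the trap once, shortly after the start. The move shifts a thin boundary layer. Its first-order effect is the mean of the normal, weighted by where the trap will be hit later.

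For $\lambda>0$, define
$$H(y)=\int_0^\infty\lambda e^{-\lambda r}h_r(y)\,dr=E_y[e^{-\lambda\tau}].$$
We use the following standard facts.

**(a)** [11] We have $H=G_\lambda*\mu_\lambda$, where $G_\lambda(z)=\pi^{-1}K_0(\sqrt{2\lambda}\,|z|)$, $K_0$ is the modified Bessel function, and $\mu_\lambda=(\lambda-\frac12\Delta)H$. The measure $\mu_\lambda$ has density $\lambda$ on $D$ and density $\frac12|\nabla H|$ with respect to length on the sides, the gradient being taken from outside. The normalization of $\mu_\lambda$ minimizes the $G_\lambda$-energy among probability measures on $K$, and the minimum is $1/\mu_\lambda(K)$.

**(b)** [12] Outside $K$, the function $H$ is $C^1$ up to the open sides, and $\nabla H$ decays exponentially at infinity. At distance $\rho$ from a vertex where the exterior domain has opening $\gamma<2\pi$, we have $|\nabla H|=O(\rho^{\pi/\gamma-1})$, which is $O(\rho^{-1/2})$.

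**Lemma IV.1.** *As $\lambda\to0$, $\mu_\lambda(S_i)/\mu_\lambda(K)\to\omega_i$.*

*Proof.* Uniformly on bounded sets,
$$\pi G_\lambda(z)=\log|z|^{-1}+c_\lambda+o(1),\qquad c_\lambda\sim\tfrac12\log(1/\lambda).$$
By (a) and lower semicontinuity, every weak limit of $\mu_\lambda/\mu_\lambda(K)$ minimizes the logarithmic energy, and so equals $\omega$.

Also $\mu_\lambda(K)\sim\pi/c_\lambda$, so the interior mass $\lambda|D|$ is negligible. The normalized boundary parts thus converge to $\omega$ as measures on $\partial K$. Since $\omega$ does not charge the vertices, the masses of the sides converge. $\blacksquare$

**Lemma IV.2.** *For fixed $\lambda$,*
$$\lim_{s\to0}s^{-1/2}\int h_s\nabla H=-2\sqrt{2/\pi}\,\sum_i\mu_\lambda(S_i)\,\nu_i .$$

*Proof.* The integrand vanishes on $D$. Split the exterior into half-strips $\{z+a\nu_i:z\in S_i,\ a>0\}$ and sectors at the vertices. The reflection principle gives
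$$h_s(y)\le4\exp\big(-\operatorname{dist}(y,K)^2/4s\big).$$
By this bound and (b), the sectors contribute $O(s^{3/4})$ to the integral.

On the half-strip over $S_i$, substitute $y=z+a\sqrt s\,\nu_i$. For $z$ in the open side, as $s\to0$,
$$h_s(y)\to P\Big[\max_{[0,1]}B^{(1)}\ge a\Big],\qquad \nabla H(y)\to-|\nabla H(z)|\,\nu_i,$$
where $B^{(1)}$ is one coordinate of $B$. The integrand is dominated by a constant times $e^{-a^2/4}\rho(z)^{-1/2}$, where $\rho(z)$ is the distance from $z$ to the nearest vertex.

The limiting probability integrates over $a>0$ to $\sqrt{2/\pi}$. By (a), $\int_{S_i}|\nabla H|=2\mu_\lambda(S_i)$. Dominated convergence finishes the proof. $\blacksquare$

*Proof of Proposition IV.1.* By Lemma IV.1, choose $\lambda$ with $\sum_i\mu_\lambda(S_i)\nu_i\ne0$. By Lemma IV.2, choose $s$ with $\int h_s\nabla H\ne0$.

Averaging (3) over $r$ with density $\lambda e^{-\lambda r}$ gives
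$$I(x)=\int h_s(y)\big(H(y)-H(y-x)\big)\,dy.$$
Since $\nabla H$ is integrable, $I$ is $C^1$. Moreover $I(0)=0$ and $\nabla I(0)=\int h_s\nabla H\ne0$. So there is $c>0$ such that $I(x)\le-c|x|$ for all small $x$ pointing opposite to $\nabla I(0)$. For each such $x$, some $r$ makes (3) at most $-c|x|$.

It remains to remove the jump. Let $f_\delta$ move linearly from $0$ to $x$ during $[s-\delta,s]$, and agree with the jump drift $f$ otherwise. Its sausage lies in the union of the sausage of $f$ and the set $K+[0,x]+B[s-\delta,s]$. The latter set decreases to $K+[0,x]+B_s$ as $\delta\to0$. Up to null sets, the sausage of $f$ contains $K+B_s$ and $K+x+B_s$. Therefore
$$\limsup_{\delta\to0}V_{s+r}(D,f_\delta)\le V_{s+r}(D,f)+\big|(K+[0,x])\setminus(K\cup(K+x))\big|.$$

A line parallel to $x$ contributes to the last term only if its chord in $K$ is shorter than $|x|$, and it then contributes at most $|x|$. Chord length is a concave function of the transversal coordinate, so these lines have total width $O(|x|)$. The last term is thus $O(|x|^2)$. Choosing $x$ small, and then $\delta$ small, proves the proposition. $\blacksquare$

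## V. EXAMPLES

### A. Triangles

**Proposition V.1.** *For Brownian motion, an open triangle obeys the Pascal principle if and only if it is equilateral. For every other triangle, a continuous drift lowers the cost.*

*Proof.* The directions of the sides of an equilateral triangle are mirror directions, so Proposition III.1 applies to it.

Conversely, let a triangle have angles $A_1,A_2,A_3$, with side $S_i$ opposite $A_i$. Up to a scalar factor, the only linear relation among the normals is $\sum_i\nu_i\sin A_i=0$. By Proposition IV.1, it suffices to show that $\omega_i/\sin A_i$ can be independent of $i$ only for the equilateral triangle.

The conformal map from the exterior of the unit disk onto the exterior of the triangle has derivative [13]
$$C\prod_{j=1}^3(1-z_j/z)^{(\pi-A_j)/\pi},$$
where the points $z_j$ on the unit circle are the preimages of the vertices. The map is single valued, so the coefficient of $1/z$ vanishes:
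$$\sum_j(\pi-A_j)z_j=0.$$
The three vectors in this sum form an auxiliary triangle with sides $\pi-A_j$. Its semiperimeter is $\pi$, and by Heron's formula its inradius is $q=\sqrt{A_1A_2A_3/\pi}$.

The arc that maps onto $S_i$ has length $2\pi\omega_i$. Hence the angle of the auxiliary triangle opposite its side $\pi-A_i$ is $\pi-2\pi\omega_i$. By the half-angle formula, half of this angle has tangent $q/A_i$. Thus
$$\omega_i=\frac1\pi\arctan\frac{A_i}{q},\qquad q=\sqrt{\frac{A_1A_2A_3}{\pi}}. \tag{5}$$
The next lemma, proved in the Appendix, finishes the argument. $\blacksquare$

**Lemma V.1.** *If the numbers $\omega_i$ in (5) are proportional to $\sin A_i$, then $A_1=A_2=A_3$.*

For instance, each leg of a right isosceles triangle carries equilibrium mass $\pi^{-1}\arctan\sqrt2\approx0.304$. Its share of the perimeter is only $1/(2+\sqrt2)\approx0.293$.

Convex counterexamples follow in every dimension $d>2$. Let $Q_L=(-L,L)^{d-2}$, and let the drift act in the first two coordinates. Let $Z$ be the largest absolute value taken by the other coordinates of $B$ up to time $t$. The sausage of $D\times Q_L$ lies between the products of the planar sausage with $Q_{L-Z}$ and with $Q_{L+Z}$. Hence
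$$V_t(D\times Q_L,f)/|Q_L|\to V_t(D,f)\qquad(L\to\infty).$$
So a long enough prism over a nonequilateral triangle violates the principle.

### B. A symmetric counterexample

The next example shows that the word "interval" cannot be dropped from the definition of a mirror direction.

**Proposition V.2.** *There is a bounded connected open set in $\mathbb R^2$, symmetric about both coordinate axes, that violates the Pascal principle for Brownian motion.*

The set is a slab with two kinds of rectangular holes. One kind is safer in the short run and the other in the long run, so it pays to switch from one to the other.

For rectangles $\Omega_1,\Omega_2$ centered at the origin, let $u^{(j)}_r(y)$ be the probability that Brownian motion started at $y$ stays in $\Omega_j$ until time $r$. Angle brackets denote $L^2$ inner products.

**Lemma V.2.** *There are such rectangles, with closures in $(-2,2)\times(-1,1)$, and a time $r$ for which*
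$$\Gamma:=\langle u^{(2)}_1,u^{(1)}_r\rangle+\langle u^{(1)}_1,u^{(2)}_r\rangle-\langle u^{(1)}_1,u^{(1)}_r\rangle-\langle u^{(2)}_1,u^{(2)}_r\rangle>0.$$

*Proof.* Let $U(x,\sigma)$ be the probability that one-dimensional Brownian motion started at $x$ stays in $(-1,1)$ until time $\sigma$. Let $\psi(x)=\cos(\pi x/2)$ on $(-1,1)$, and zero elsewhere. Define
$$G(\sigma)=-\frac{\langle x\,\partial_xU(\cdot,\sigma),\psi\rangle}{\langle U(\cdot,\sigma),\psi\rangle}.$$
Since $U$ is even and decreases in $|x|$, we have $G>0$. The eigenfunction expansion gives $G(\sigma)\to1/2$ as $\sigma\to\infty$.

The interval $(-a,a)$ has survival probability $U(x/a,\sigma/a^2)$ and principal eigenvalue $\pi^2/8a^2$. Dilate it by the factor $1+\varepsilon$, and pair its survival probability at time $1$ with the fixed function $\psi(x/a)$. Using $\langle\partial_\sigma U,\psi\rangle=-\frac{\pi^2}8\langle U,\psi\rangle$, the logarithmic derivative of this pairing at $\varepsilon=0$ is
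$$\frac{\pi^2}{4a^2}+G(a^{-2}). \tag{6}$$

Choose $b\in(0,1)$ with $b^2G(b^{-2})<G(1)$. Let $\Omega_1$ have half-widths $1$ and $b$. Let $\Omega_2$ have half-widths $1+\varepsilon$ and $b(1-\kappa\varepsilon)$, where $\kappa>b^2$. Let $\Lambda_j$ be the principal Dirichlet eigenvalue of $-\frac12\Delta$ on $\Omega_j$, and let $\Psi(y)=\psi(y_1)\psi(y_2/b)$.

Survival probabilities factor over the two coordinates. By (6), at $\varepsilon=0$,
$$\frac{d\Lambda_2}{d\varepsilon}=\frac{\pi^2}4\Big(\frac\kappa{b^2}-1\Big),$$
$$\frac d{d\varepsilon}\log\langle u_1^{(2)},\Psi\rangle=G(1)-\kappa G(b^{-2})-\frac{\pi^2}4\Big(\frac\kappa{b^2}-1\Big).$$
Both derivatives are positive if $\kappa$ is close enough to $b^2$. For small $\varepsilon>0$ we then have
$$\Lambda_2>\Lambda_1,\qquad \langle u^{(2)}_1,\Psi\rangle>\langle u^{(1)}_1,\Psi\rangle.$$

As $r\to\infty$, $e^{\Lambda_1r}u^{(1)}_r$ converges in $L^2$ to a positive multiple of $\Psi$, while $e^{\Lambda_1r}u^{(2)}_r\to0$. Hence $\Gamma>0$ for large $r$. $\blacksquare$

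*Proof of Proposition V.2.* Let $R=(-4N-2,4N+2)\times(-1,1)$. For each integer $j$ with $|j|\le N$, remove from $R$ a closed copy of $\Omega_1$ if $j$ is even, or of $\Omega_2$ if $j$ is odd, centered at $(4j,0)$. The remaining set $D$ is open, connected, and symmetric about both axes.

Let $t=1+r$, and let $f$ jump by $x=(4,0)$ at time $1$. Almost everywhere, the survival probability for $D$ is the survival probability for $R$ plus those for the holes. These functions have disjoint supports.

The jump carries $N$ holes of each kind onto holes of the other kind. Substitute into (2) and discard the remaining nonnegative cross terms. This gives
$$V_t(D,f)-V_t(D,0)\le V_t(R,f)-V_t(R,0)-N\Gamma+|\Omega_1|+|\Omega_2|,$$
where the last two terms bound the contribution of the one extra hole.

Let $\ell_1,\ell_2$ be the lengths of the ranges of the coordinates of $B$ on $[0,t]$. The sausages of $R$ with and without drift meet the same horizontal lines, and these lines have total width $2+\ell_2$. On each such line, the section with drift has length at most $8N+8+\ell_1$. The section without drift has length at least $8N+4$. Hence
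$$V_t(R,f)-V_t(R,0)\le E[(4+\ell_1)(2+\ell_2)],$$
which does not depend on $N$. For large $N$, it follows that $V_t(D,f)<V_t(D,0)$. $\blacksquare$

## VI. ARBITRARY SHAPES

Both counterexamples exploit the start of the time interval. The two results of this section confirm that failure of the principle is an end effect. Throughout, $D$ is any nonempty bounded open set, $\delta=t/n$, and $P$ is the heat operator for time $\delta$.

### A. Closed paths

The following argument is the usual Hölder, or chessboard, estimate for a product of transfer operators.

**Proposition VI.1.** *If $X$ is replaced by a Brownian bridge from $0$ to $0$ on $[0,t]$, then $V_t(D,f)\ge V_t(D,0)$ for every $D$ and every drift $f$.*

*Proof.* Work on the torus $\mathbb R^d/L\mathbb Z^d$. Let $M_k$ be multiplication by the indicator of the complement of $-(D+f(t_k))$, and put $A_k=P^{1/2}M_kP^{1/2}$.

The $A_k$ are positive semidefinite trace class operators. Translations show that each is unitarily equivalent to the operator $A$ obtained with zero drift. Hölder's inequality for Schatten norms [14] gives
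$$\operatorname{Tr}(A_0\cdots A_{n-1})\le\prod_k(\operatorname{Tr}A_k^n)^{1/n}=\operatorname{Tr}A^n. \tag{7}$$

Let $p_t$ be the heat kernel on $\mathbb R^d$. Writing the traces as integrals over loops,
$$\operatorname{Tr}P^n-\operatorname{Tr}(A_0\cdots A_{n-1})=\sum_{z\in L\mathbb Z^d}p_t(z)\,\Upsilon_z,$$
where $\Upsilon_z$ is the expected volume, on the torus, of the sausage of a bridge from $0$ to $z$, with drift $f$, sampled at $t_0,\dots,t_{n-1}$.

Each $\Upsilon_z$ is at most $n|D|$. As $L\to\infty$, only the term $z=0$ survives, and it converges to the corresponding quantity in $\mathbb R^d$. So (7) gives the inequality for sampled sausages. Now let $n\to\infty$ through powers of two. $\blacksquare$

### B. Long times

**Proposition VI.2.** *For Brownian motion, $V_t(D,f)\ge V_t(D,0)/(2e)$ for all $D$, $t$ and $f$. If $d\ge2$, then*
$$\lim_{t\to\infty}\ \inf_f\ \frac{V_t(D,f)}{V_t(D,0)}=1.$$

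The proof adapts the familiar fact that transport does not affect the $L^2$ energy balance of the heat equation. We use the standard identity for the $\lambda$-capacity [11], [15]:
$$C_\lambda:=\inf\Big\{\int\tfrac12|\nabla\varphi|^2+\lambda\varphi^2:\ \varphi\ge1\text{ a.e. on }D\Big\}=\lambda^2\int_0^\infty e^{-\lambda s}V_s(D,0)\,ds. \tag{8}$$

**Lemma VI.1.** *For every $\lambda>0$, $(1+\lambda t)V_t(D,f)\ge tC_\lambda$.*

*Proof.* Write $V=V_t(D,f)$, and let $w_k$ be as in (1), with $E_k=D+f(t_k)$. Define
$$J(w)=\int(2w-w^2),\qquad \mathcal E_\delta(w)=\frac{\|w\|_2^2-\|Pw\|_2^2}{2\delta}.$$
The functional $J$ is increasing on functions with values in $[0,1]$, and $J(Pw)=J(w)+2\delta\,\mathcal E_\delta(w)$. Therefore
$$2V\ge J(w_n)\ge2\delta\sum_{k<n}\mathcal E_\delta(w_k).$$
Also $\|w_k\|_2^2\le\int w_k\le V$, and $w_k=1$ on a translate of $D$. Consequently
$$(1+\lambda t)V\ge t\,\inf\big\{\mathcal E_\delta(\varphi)+\lambda\|\varphi\|_2^2:\ \varphi\ge1\text{ a.e. on }D\big\}.$$

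In Fourier variables, $\mathcal E_\delta$ has the multiplier $(1-e^{-\delta|\xi|^2})/2\delta$, which increases to $|\xi|^2/2$ as $\delta\downarrow0$. Near-minimizers are bounded in $L^2$, and a weak limit of them still satisfies the constraint. Weak lower semicontinuity of each $\mathcal E_\delta$ and monotone convergence show that the infimum tends to $C_\lambda$. $\blacksquare$

*Proof of Proposition VI.2.* Take $\lambda=\varepsilon/t$. By Lemma VI.1 and (8),
$$\frac{V_t(D,f)}{V_t(D,0)}\ge\frac{\varepsilon^2}{1+\varepsilon}\int_0^\infty e^{-\varepsilon a}\,\frac{V_{at}(D,0)}{V_t(D,0)}\,da. \tag{9}$$
For the first assertion, set $\varepsilon=1$ and keep only the range $a\ge1$, where the ratio in the integrand is at least $1$.

For the second, note that $V_t(D,0)$ is increasing and subadditive in $t$. For a ball it is asymptotic to $2\pi t/\log t$ if $d=2$, and to a positive multiple of $t$ if $d\ge3$ [16]. Comparison with inscribed and circumscribed balls, together with subadditivity when $d\ge3$, gives asymptotics of the same form for $D$.

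The ratio in the integrand of (9) therefore tends to $a$, and it is at most $1+a$. So the right side tends to $1/(1+\varepsilon)$. Let $\varepsilon\to0$, and note that the drift $f=0$ gives the ratio $1$. $\blacksquare$

## VII. CONCLUSIONS

Whether a particle should stay put depends on the shape of the traps. The majorization induction of [1], run along parallel lines, proves that it should whenever the shape has a spanning set of mirror directions. Among triangles this condition is also necessary. Convexity alone is not sufficient, and neither is symmetry about both axes. In dimension at least two, however, no shape allows a gain in the leading-order decay of the survival probability.

The main case not resolved here is a centrally symmetric convex set without enough mirrors, such as a parallelogram that is neither a rectangle nor a rhombus. For such a set, the functions $h_r$ are even, and they have convex superlevel sets by a theorem of Borell [17]. Anderson's inequality [18] then shows that (3) is nonnegative. A counterexample would therefore need a drift more complicated than one jump. A proof would need an order that survives trapping without a reduction to intervals.

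## APPENDIX: PROOF OF LEMMA V.1

**Step 1: the triangle is isosceles.** Put $\phi(A)=\arctan(A/q)/\sin A$ on $(0,\pi)$. The hypothesis says that $\phi(A_1)=\phi(A_2)=\phi(A_3)$. With $z=A/q$,
$$\frac{A\phi'(A)}{\phi(A)}=\Big(\int_0^1\frac{1+z^2}{1+z^2y^2}\,dy\Big)^{-1}-A\cot A.$$
The integral is a positive concave function of $z^2$, so its reciprocal is convex in $A^2$. The function
$$A\cot A=1-2\sum_{k\ge1}\frac{A^2}{k^2\pi^2-A^2}$$
is strictly concave in $A^2$.

Thus $A\phi'/\phi$ is strictly convex in $A^2$ and vanishes at $A=0$. It has at most one zero in $(0,\pi)$, so $\phi$ takes no value three times. Two of the angles must be equal.

**Step 2: the triangle is equilateral.** Let the angles be $A,A,\pi-2A$, and put
$$\alpha=A/2,\qquad T=\tan^2\alpha\in(0,1).$$
By (5), $\tan^2(\pi\omega_1)=\pi/(\pi-2A)$, so $\cos(2\pi\omega_1)=-A/(\pi-A)$. Proportionality requires
$$\omega_1=\frac1{2+2\cos A}=\frac{1+T}4,$$
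so $\cos(2\pi\omega_1)=-\sin(\pi T/2)$. Hence $g(T)=0$, where
$$g(T)=\log\sin\frac{\pi T}2+\log\Big(\frac\pi2-\alpha\Big)-\log\alpha,\qquad \alpha=\arctan\sqrt T .$$
Direct substitution gives $g(1/3)=g(1)=0$. It suffices to show that $g$ is strictly concave on $(0,1]$, because then $T=1/3$ and $A=\pi/3$.

The first term of $g$ has second derivative $-\frac{\pi^2}{4}\sin^{-2}(\pi T/2)\le-T^{-2}$. For the other terms,
$$\alpha'=\frac1{2\sqrt T(1+T)},\qquad |\alpha''|=\frac{1+3T}{4T^{3/2}(1+T)^2}\le\frac9{32\,T^{3/2}}.$$
Both $\alpha$ and $\frac\pi2-\alpha$ are at least $\frac\pi4\sqrt T$. Also $\alpha\ge\sin\alpha\cos\alpha=\sqrt T/(1+T)$, so $\alpha'/\alpha\le1/(2T)$. Therefore
$$g''(T)\le-\frac1{T^2}+\frac{|\alpha''|}{\frac\pi2-\alpha}+\frac{|\alpha''|}\alpha+\Big(\frac{\alpha'}\alpha\Big)^2\le\frac1{T^2}\Big(-1+\frac9{4\pi}+\frac14\Big)<0,$$
since $\pi>3$. $\blacksquare$

## REFERENCES

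[1] B. Hajek, K. Mitzel, and S. Yang, "Paging and registration in cellular networks: Jointly optimal policies and an iterative algorithm," arXiv:cs/0702102, 2007.

[2] M. Moreau, G. Oshanin, O. Bénichou, and M. Coppey, "Lattice theory of trapping reactions with mobile species," *Phys. Rev. E*, vol. 69, 046101, 2004.

[3] A. Drewitz, J. Gärtner, A. F. Ramírez, and R. Sun, "Survival probability of a random walk among a Poisson system of moving traps," arXiv:1010.3958, 2010.

[4] L.-C. Chen and R. Sun, "A monotonicity result for the range of a perturbed random walk," arXiv:1203.1389, 2012.

[5] P. Sousi and P. Winkler, "Mixing times and moving targets," arXiv:1210.5236, 2012.

[6] Y. Peres, A. Sinclair, P. Sousi, and A. Stauffer, "Mobile geometric graphs: Detection, coverage and percolation," *Probab. Theory Related Fields*, vol. 156, 2013.

[7] Y. Peres and P. Sousi, "An isoperimetric inequality for the Wiener sausage," *Geom. Funct. Anal.*, vol. 22, 2012. arXiv:1103.6059.

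[8] A. Drewitz, P. Sousi, and R. Sun, "Symmetric rearrangements around infinity with applications to Lévy processes," *Probab. Theory Related Fields*, vol. 158, 2014. arXiv:1110.5592.

[9] H. J. Brascamp, E. H. Lieb, and J. M. Luttinger, "A general rearrangement inequality for multiple integrals," *J. Funct. Anal.*, vol. 17, 1974.

[10] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. American Mathematical Society, 2001.

[11] S. C. Port and C. J. Stone, *Brownian Motion and Classical Potential Theory*. Academic Press, 1978.

[12] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*. Pitman, 1985.

[13] T. A. Driscoll and L. N. Trefethen, *Schwarz–Christoffel Mapping*. Cambridge University Press, 2002.

[14] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. American Mathematical Society, 2005.

[15] M. Fukushima, Y. Oshima, and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. De Gruyter, 2011.

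[16] F. Spitzer, "Electrostatic capacity, heat flow, and Brownian motion," *Z. Wahrscheinlichkeitstheorie verw. Gebiete*, vol. 3, 1964.

[17] C. Borell, "Brownian motion in a convex ring and quasi-concavity," *Comm. Math. Phys.*, vol. 86, 1982.

[18] T. W. Anderson, "The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities," *Proc. Amer. Math. Soc.*, vol. 6, 1955.
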